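# Bound orbits and thin accretion disks of the black hole in symmergent gravity at arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study test particles and Novikov–Thorne disks around the rotating black hole of symmergent gravity, which has the Kerr–de Sitter geometry when the loop factor $c_o$ is positive. We prove that every bound orbit, whatever its inclination and eccentricity, passes through the radial band of stable prograde circular orbits. This gives the exact condition for bound motion at every spin, and the optimal spin-independent bound $c_o>9(38+17\sqrt5)G_NM^2/800\pi$. We integrate the disk flux in closed form. We then prove that the flux, temperature and differential luminosity strictly increase with $c_o>0$ at every radius, for every non-extremal spin and either sense of rotation. The radiative efficiency gives a second spin-independent bound on $c_o$.

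## I. Introduction

Horizon-scale images have made black holes a practical place to compare general relativity (GR) with its extensions [1]. In one class of extensions, going back to Sakharov [2], matter loops induce the gravitational action. Symmergent gravity (SG) belongs to this class [3]. It contains an $R^2$ term whose coefficient $c_o$ measures the imbalance between fermionic and bosonic degrees of freedom. Its constant-curvature black holes have an effective cosmological constant $\Lambda\propto1/c_o$, and have been tested with shadows and quasiperiodic oscillations [4–6].

Çimdiker, Övgün and Demir [7] bounded $c_o$ using horizons and equatorial circular orbits at two spins, $a=0$ and $a=0.99$. From numerical integration of the flux they concluded that a positive loop factor cools the disk and a negative one heats it. In the rotating case their tabulated differences are very small and are not monotonic in $\Lambda$.

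More is known about the underlying geometry. Stuchlík and Hledík [8] treated the static case. Stuchlík and Slaný [9] determined which Kerr–de Sitter spacetimes admit stable equatorial circular orbits, and Hackmann et al. [10] integrated the general geodesic equations. Pérez, Romero and Perez Bergliaffa [11] computed disk profiles numerically at $a=0$ and $0.99$. Wang, Feng and Wang [12] plotted how the stable band depends on spin and $\Lambda$, and produced images with a prescribed emissivity. Orbital stability and precession in these backgrounds were recently revisited in [13].

To our knowledge, these works leave two questions open. Can inclined or eccentric bound orbits survive after the stable circular ones disappear? Does the cooling hold at every spin and radius? For $\Lambda>0$ we prove that the answers are no and yes, respectively. We also extend the closed-form Kerr flux of Page and Thorne [14,15] to $\Lambda\ne0$ and bound the efficiency uniformly in spin.

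Section II describes the geometry. Section III treats circular orbits and then general bound orbits. Section IV treats the disk. Section V collects the bounds, and Section VI concludes.

## II. Black hole in Symmergent Gravity

We take the rotating background of [7]. In units $G_NM=1$ it reads

$$
ds^2=-\frac{\Delta}{\chi^2\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Delta_\theta\sin^2\theta}{\chi^2\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2, \tag{1}
$$

where

$$
\Delta=(r^2+a^2)(1-yr^2)-2r,\quad \Delta_\theta=1+ya^2\cos^2\theta,\quad \Sigma=r^2+a^2\cos^2\theta,\quad \chi=1+ya^2 .
$$

The loop factor enters only through

$$
y=\frac{\Lambda (G_NM)^2}{3}=\frac{G_NM^2}{24\pi c_o}. \tag{2}
$$

As in [7], the constant $\xi_1$ in $\Lambda=(1-\xi_1)/8\pi G_Nc_o$ is set to zero. It is restored by $c_o\to c_o/(1-\xi_1)$. We assume $y\ge0$ unless stated otherwise. Define

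$$
z=yr^3,\quad q=1-4z,\quad \ell=\sqrt{r(1-z)},\quad \delta=\ell^2-a^2,\quad k=1-a^2y, \tag{3}
$$

and the radii $r_0=(10y)^{-1/3}$ and $r_q=(4y)^{-1/3}$. With a prime for $d/dr$,

$$
(\ell^2)'=q,\qquad (\Delta/r^2)'=2\delta/r^3. \tag{4}
$$

The metric describes a black hole if $\Delta$ vanishes at some $r_+>0$ and is positive up to its next zero $r_c$, with $r_c=\infty$ for $y=0$. Since $\delta$ is concave, (4) allows at most one such $r_+$. The condition $\Delta'(r_+)\ge0$ gives $r_+\ge1$ and $\delta(r_+)\ge0$. Hence

$$
\ell>|a|,\qquad \Delta>0,\qquad 0<q\le1\qquad\text{on }\ \mathcal J=(r_+,r_q). \tag{5}
$$

Suppose that $r_+<r_0$. Inserting $a^2\le r(1-z)$ into $\Delta(r_+)=0$ gives $(r-z)^2-(r-z)-2z\ge0$ at the horizon. Thus $r_+\ge\rho(z(r_+))$, where

$$
\rho(z)=z+\tfrac12\big(1+\sqrt{1+8z}\big).
$$

On $[0,1/10]$ we have $1\le\rho<1.3$ and $2<\rho_z\le3$, so $z/\rho^3$ and $\rho(1-z)$ are increasing. It follows that

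$$
r_+<r_0\quad\Longrightarrow\quad y<y_*\equiv\frac{1}{10\,\rho(1/10)^3}=\frac{100}{(6+3\sqrt5)^3}. \tag{6}
$$

For $0\le y<y_*$, define $z_e\in[0,1/10)$, $r_e$ and $a_e$ by

$$
y=z_e/\rho(z_e)^3,\qquad r_e=\rho(z_e),\qquad a_e=\sqrt{r_e(1-z_e)}. \tag{7}
$$

All three increase with $y$. For $|a|=a_e$, both $\Delta$ and $\delta$ vanish at $r_e<r_0$, and $\Delta\ge0$ on $(0,r_q]$. This is the extremal hole.

On $(0,r_q]$, $\Delta$ increases with $a^2$. If $|a|>a_e$ it is therefore positive there, and no $r_+$ can lie beyond $r_q$ because $\delta$ decreases there. So black holes have $|a|\le a_e$. For these spins $\Delta(r_e)\le0$. Consequently $r_+\ge r_e$, and

$$
r_e<r<r_q\ \text{ and }\ \Delta(r)>0\quad\Longrightarrow\quad r\in\mathcal J. \tag{8}
$$

## III. Motion of Test Particles

Let $E/\chi$ and $L/\chi$ be the specific energy and angular momentum. Put $X=L-aE$ and $x=r^2$. Carter's equations [16] give

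$$
\Sigma^2\dot r^2=\mathcal R\equiv P^2-\Delta N,\qquad P=Ex-aX,\qquad N=x+K,
$$

with the conserved quantity

$$
K=\Delta_\theta p_\theta^2+\frac{(X+aE\cos^2\theta)^2}{\Delta_\theta\sin^2\theta}+a^2\cos^2\theta\ \ge0. \tag{9}
$$

In expanded form,

$$
\mathcal R=yr^6+(E^2-k+yK)r^4+2r^3-(2aEX+a^2+kK)r^2+2Kr+a^2(X^2-K). \tag{10}
$$

At a multiple zero of $\mathcal R$ with $\Delta>0$ we have $P^2=\Delta N$ and $2PE=N\Delta_x+\Delta$. Equation (4) gives $x\Delta_x=\Delta+\delta$ and $2x^2\Delta_{xx}=rq$. Eliminating $E$ and writing $B=\sqrt{\Delta K/N}$, we find

$$
\mathcal R_{xx}=\frac{N}{2x^2\Delta}\big[(\delta+B^2)^2-rq\Delta\big],\qquad 2aXP=N(\delta-B^2). \tag{11}
$$

### A. Equatorial circular orbits

The orbital constants and the existence region in this subsection go back to [9]. We rederive them in the form that the later proofs need. Negative $a$ denotes retrograde motion.

In the coordinates $\bar t=(t-a\phi)/\chi$ and $\bar\phi=\phi/\chi$, the equatorial metric is

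$$
ds^2=-(k-2/r-yr^2)\,d\bar t^{\,2}-2a\,d\bar t\,d\bar\phi+r^2d\bar\phi^2+r^2dr^2/\Delta .
$$

Circular geodesics have $d\bar\phi/d\bar t=w\equiv\ell/r^2$. With

$$
b=\ell-a,\qquad C=k-\frac3r+2aw,\qquad \sigma=\frac{3b^2}{r^2C},
$$

they are timelike when $C>0$, and

$$
X=\frac b{\sqrt C},\qquad E=\sqrt C+wX,\qquad \Omega=\frac{d\phi}{dt}=\frac w{1+aw},\qquad \Delta=r^2C+b^2. \tag{12}
$$

Differentiation gives

$$
w'=-\frac3{2r^2\ell},\qquad C'=\frac{3b}{r^2\ell},\qquad X'=\frac{q-\sigma}{2\ell\sqrt C},\qquad E'=wX'. \tag{13}
$$

For these orbits $K=X^2$, so $B^2=b^2$ and $\delta+B^2=2\ell b$. The bracket in (11) becomes

$$
(2\ell b)^2-rq\Delta=-rS,\qquad S\equiv r^2qC-3b^2=r^2C(q-\sigma). \tag{14}
$$

The stable orbits are thus the points of $\mathcal J$ where $S>0$. We call this set the *band*. From (13),

$$
S'=2r(1-10z)\,C. \tag{15}
$$

On $\mathcal J$ the function $C$ increases from $C(r_+)\le0$. We have $S\le0$ wherever $C\le0$, and $S(r_q)<0$. By (15), the band is either empty or a single interval $(r_{\rm isco},r_{\rm osco})$ containing $r_0$. For $y=0$ it extends to infinity.

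The edges of the band are simple zeros of $S$, with one exception. For $a=a_e$, both $b$ and $C$ vanish at $r_e$. The band then starts at the horizon, and it is nonempty because $r_e<r_0$.

Now put $s=\sqrt{10r_0}=(2400\pi c_o/G_NM^2)^{1/6}$. At $r_0$ we have $S=\frac35(\Delta-6b^2)$ and

$$
100s^2(\Delta-6b^2)=s^6-75s^4+360as^3-100a^2(5s^2+1).
$$

For $0<y<y_*$, this concave quadratic in $a$ is positive at $a_e$. Its smaller root is

$$
a_c(y)=\frac{s^2\Big[18s-\sqrt{5(s^4-10s^2-15)}\Big]}{10(5s^2+1)}<a_e. \tag{16}
$$

By (6) and (8), a black hole with $y>0$ has a nonempty band if and only if $y<y_*$ and $a>a_c(y)$.

### B. Inclined and eccentric orbits

We call a timelike geodesic *bound* if $r$ stays in a compact subinterval of $(r_+,r_c)$ for all proper time. For an orbit of constant $r$ we also require stability, meaning that $\mathcal R$ has a local maximum there.

**Result 1.** *Let $y>0$. The radial range of every bound geodesic meets the prograde band. Hence a black hole has bound geodesics if and only if $y<y_*$ and $|a|>a_c(y)$. In particular, bound motion requires*

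$$
c_o>\frac{9(38+17\sqrt5)}{800\pi}\,G_NM^2\simeq0.2722\,G_NM^2, \tag{17}
$$

*and this constant is optimal.*

*Proof.* Take $a\ge0$, and let $[r_1,r_2]$ be the closure of the radial range.

We first show that $K\ge X^2$, adapting the root count that Wilkins used for Kerr [17]. At both horizons $\mathcal R=P^2\ge0$. If $r_1<r_2$, each endpoint is either a multiple zero of $\mathcal R$ or a simple zero with a further zero beyond it. If $r_1=r_2$, there is a multiple zero and a further zero on each side. In all cases $\mathcal R$ has at least four positive zeros, counted with multiplicity.

If the $r^4$ coefficient in (10) were nonnegative, Descartes' rule of signs would allow at most three. Hence $E^2<k$. The Cauchy–Schwarz inequality applied to (9) now gives

$$
X^2\le K\big(\Delta_\theta\sin^2\theta+E^2\cos^2\theta\big)\le K,
$$

because $\Delta_\theta\sin^2\theta\le1-k\cos^2\theta$. For motion along the axis, $X=-aE$ and $K=a^2$, so the same conclusion holds.

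Next we reduce to a double zero. If $r_1=r_2$, put $r_*=r_1$. Otherwise choose the time orientation with $P>0$. The function $V=(\sqrt{\Delta N}+aX)/r^2$ equals $E$ at $r_1$ and $r_2$ and is smaller in between. Let $r_*$ be a point where it is minimal on this interval. Replace $E$ by $V(r_*)$ in $\mathcal R$, keeping $X$ and $K$ fixed.

In both cases the resulting polynomial has a local maximum of value zero at $r_*$, and another positive zero on each side. If the zero at $r_*$ had multiplicity four or more, all six zeros would be positive. This is impossible, since (10) has no $r^5$ term. Thus $\mathcal R_{xx}(r_*)<0$, and (11) gives

$$
(\delta+B^2)^2<rq\Delta\qquad\text{at }r_*. \tag{18}
$$

In particular $q>0$, so $r_*\in\mathcal J$ and $\delta>0$.

Finally, the second identity in (11) and $X^2\le K$ give $|\delta-B^2|\le2aB$. Therefore $\ell^2\le(B+a)^2$, that is, $B\ge b>0$. So (18) remains true with $b$ in place of $B$. By (14), this says $S(r_*)>0$.

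Conversely, the orbits of the band are themselves bound. Equation (17) is the condition $y<y_*$. It is optimal because $a_c<a_e$ for every $y<y_*$. ∎

## IV. Thin Accretion Disk onto the black hole in Symmergent Gravity

We now take a non-extremal hole and a steady disk that fills the band, with zero torque at $r_{\rm isco}$. The Novikov–Thorne flux is [14,15]

$$
\mathcal F=-\frac{\dot M_0}{4\pi\sqrt{-g}}\frac{\Omega'}{(E-\Omega L)^2}\int_{r_{\rm isco}}^r(E-\Omega L)L'\,dr,\qquad \sqrt{-g}=\frac r{\chi^2}.
$$

The temperature is proportional to $\mathcal F^{1/4}$. The differential luminosity is $d\mathcal L/d\ln r=4\pi r\sqrt{-g}\,(E/\chi)\mathcal F$.

Equations (12) and (13) give $E-\Omega L=\sqrt C/(1+aw)$ and $L'=(1+aw)X'$. Hence

$$
\mathcal F=\frac{3\dot M_0}{8\pi r^3}\,\chi^2Q,\qquad \frac{d\mathcal L}{d\ln r}=\frac{3\dot M_0}{2r}\frac{EQ}{\chi},\qquad Q=\frac I{\ell C}, \tag{19}
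$$

where

$$
I=\int_{r_{\rm isco}}^r\sqrt C\,X'\,dr=\int_{r_{\rm isco}}^r\frac{q-\sigma}{2\ell}\,dr. \tag{20}
$$

### A. Flux in closed form

This subsection holds for either sign of $y\neq0$, provided $\chi>0$. Let $v=\int_0^r dr/2\ell$. Then $1/r=\wp(v)$ and $w=-\wp_v/2$, where $\wp$ is the Weierstrass function with invariants $g_2=0$ and $g_3=4y$. In this variable $dI=d\ell-\sigma\,dv$, and

$$
\sigma=\frac{3(w-a\wp^2)^2}{\wp^2C}=\frac b2\frac{d\ln C}{dv}
$$

is an elliptic function. It can be singular only at the following points.

- At the zeros $v_i$ of $C=k-3\wp-a\wp_v$ it has residue $b(v_i)/2$. Listed with multiplicity, there are three such zeros if $a\ne0$ and two if $a=0$.
- At the zeros $v_\pm$ of $\wp$ we have $w=w_\pm\equiv\pm\sqrt{-y}$ and $C=C_\pm\equiv(1+aw_\pm)^2\ne0$. Since $\wp=-2w_\pm(v-v_\pm)+O((v-v_\pm)^4)$, the principal part is $\frac{3}{4C_\pm}(v-v_\pm)^{-2}-\frac{9w_\pm}{2C_\pm^2}(v-v_\pm)^{-1}$.
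- At the origin, $\sigma=3a/(2v)+\sigma_0+O(v)$, with $\sigma_0=-3/4$ for $a\ne0$ and $\sigma_0=-1$ for $a=0$.

Let $\sigma_W$ and $\zeta_W$ be the Weierstrass sigma and zeta functions. Put $Z(v,c)=\ln\sigma_W(v-c)+v\,\zeta_W(c)$, with logarithms continued along the real $v$ axis, and define

$$
\Psi=\sigma_0v+\frac{3a}2\ln\sigma_W(v)+\sum_i\frac{b(v_i)}2Z(v,v_i)-\sum_\pm\left[\frac{3\,\zeta_W(v-v_\pm)}{4C_\pm}+\frac{9w_\pm Z(v,v_\pm)}{2C_\pm^2}\right].
$$

The residues of $\sigma$ sum to zero, so $\Psi_v$ is elliptic. The difference $\Psi_v-\sigma$ has no poles and vanishes at $v=0$, so it vanishes identically by Liouville's theorem. We have obtained the following.

**Result 2.** *At every spin the flux is*

$$
\mathcal F(r)=\frac{3\dot M_0\,\chi^2}{8\pi r^3\,\ell\,C}\,\Big[\ell-\Psi\Big]_{r_{\rm isco}}^{r}. \tag{21}
$$

In the degenerate case $y=0$ we have $v=\sqrt r$ and $\sigma_W(v)=v$, and the last sum in $\Psi$ is absent. Equation (21) is then the logarithmic formula of [15].

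### B. Dependence on the loop factor and the spin

All comparisons are made at fixed $M$, $\dot M_0$ and $r$.

**Result 3.** *Consider non-extremal black holes with $y\ge0$. As $y$ increases at fixed $a$, the band shrinks, and the flux, temperature and differential luminosity strictly decrease at every radius inside it. As the signed spin $a$ increases at fixed $y$, the band widens, and the flux and temperature strictly increase at every radius inside it.*

The difficulty is that the factor $1/(\ell C)$ in (19) grows with $y$ for prograde disks, and does so arbitrarily fast near extremality. We control it with an inequality that follows from the existence of the horizon.

*Proof.* On the closed band define

$$
\alpha=\frac a\ell\in(-1,1),\qquad \beta=1-\alpha,\qquad h=\frac\sigma\beta,\qquad n=1+aw,\qquad p=\frac Ib .
$$

Then $0<\sigma\le q\le1$, and

$$
aw=\frac{\alpha(1-z)}r=\frac{\alpha hC}{3\beta},\qquad E=\sqrt C\,\Big(1+\frac h3\Big). \tag{22}
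$$

In particular $|aw|\le|\alpha|$. Since $C$ increases and $X>0$, the first integral in (20) gives $0\le p<1$. The second gives $I<\ell$, that is, $\beta p<1$.

**Step 1: the horizon inequality.** Let $a>0$. Integrate (4) from $r_+$, using $\ell$ as the variable. Since $\ell(r_+)\ge a$ and $(1-z)^3/q$ increases with $z$,

$$
\frac\Delta{r^2}\le\frac{(1-z)^3}q\int_a^\ell\frac{4(\lambda^2-a^2)}{\lambda^5}\,d\lambda=\frac{(1-z)^3\,\delta^2}{q\,a^2\ell^4}.
$$

Now $\Delta/b^2=1+3/\sigma$ and $1-z=(3+q)/4$. With $m=(1+\alpha)^2/(4\alpha^2)>1$, the inequality becomes $3q/\sigma\le3m+q(m-1)\le4m-1$. Therefore

$$
\frac q\sigma\le\frac{1+2\alpha}{3\alpha^2},\qquad q-\sigma\le\frac{\beta(1+3\alpha)}{1+2\alpha}\le\frac43\beta. \tag{23}
$$

**Step 2: reduction to a local inequality.** By (13) and (20),

$$
Q'=G_0-G_1Q,\qquad G_0=\frac{q-\sigma}{2\ell^2C},\qquad G_1=\frac{q+2h}{2\ell^2}.
$$

Let $D=-2w^2\partial_y$, which equals $\ell\,\partial_\ell$ at fixed $r$ and $a$. Then

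$$
Dq=2(q+3),\quad D\ln C=\gamma\equiv\frac{2n\alpha h}{3\beta},\quad D\sigma=2h-\gamma\sigma,\quad Dh=h\Big(1+\frac1\beta-\gamma\Big).
$$

For a positive weight $U$, the derivative $Y=\partial_y(UQ)$ obeys

$$
Y'+\Big(G_1-\frac{U'}U\Big)Y=-\frac{U\,H_U}{2w^2\ell^2C}, \tag{24}
$$

where

$$
H_U=H+\tfrac12(q-\sigma)D\ln U+\beta p\,\ell^2D(U'/U),
$$

$$
H=\ell^2C\,(DG_0-Q\,DG_1)=3(1-\beta p)-\alpha h(1+p)+\gamma\big[(1+p)\sigma-\tfrac12q\big]. \tag{25}
$$

The radius $r_{\rm isco}$ depends smoothly on the parameters, and both $Q$ and $Q'$ vanish there. Hence $Y(r_{\rm isco})=0$. By (24), $H_U>0$ on the band implies $Y<0$ inside it.

The flux corresponds to $U=\chi^2$, for which

$$
H_{\chi^2}=H-\kappa,\qquad \kappa=2(aw)^2(q-\sigma)/\chi .
$$

For $\alpha>0$, (23) gives $\kappa\le\frac83\alpha^2\beta$. Thus

$$
\kappa<3\beta\qquad\text{and}\qquad\kappa\le\tfrac23\alpha. \tag{26}
$$

We shall also need

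$$
J\equiv\sqrt C\,D\frac{q-\sigma}{\sqrt C}=6+2q-2h+\tfrac12\gamma(3\sigma-q).
$$

**Step 3: $H>\kappa$ and $J>0$.** Note that $\gamma\sigma=\frac23n\alpha h^2$. Since $H$ is affine in $p$, for $\alpha>0$ it suffices to check $p=0$ and $p=1$.

*(i) $\alpha\ge2/3$.* Here $n\ge1$, and $q/\sigma\le7/4$ by (23). So

$$
H\ge H_*\equiv3(1-\beta p)-\alpha h(1+p)+\tfrac23\alpha h^2\big(p+\tfrac18\big).
$$

The endpoint values are

$$
H_*|_{p=0}=3\beta+\tfrac1{12}\alpha(h-6)^2,\qquad H_*|_{p=1}=\alpha\big(3-2h+\tfrac34h^2\big)\ge\tfrac53\alpha .
$$

Both exceed $\kappa$ by (26). Also $J\ge6-2h+\frac5{18}h^2>0$.

*(ii) $0<\alpha<2/3$.* Here $\beta>1/3$ and $1\le n<5/3$, so $\gamma q\le2n\alpha h$. At $p=0$,

$$
H\ge3+\alpha\big(\tfrac23h^2-\tfrac83h\big)\ge3-\tfrac83\alpha>\tfrac{11}9 .
$$

At $p=1$, we use $2h^2-\frac32h\ge-\frac9{32}$ to get

$$
H\ge\alpha\Big[3-2h+\tfrac23n\big(2h^2-\tfrac32h\big)\Big]\ge\alpha\Big[3-3h+\tfrac43h^2-\tfrac18\Big]\ge\tfrac{19}{16}\alpha .
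$$

Both values exceed $\frac23\alpha\ge\kappa$. Since $h\le3q$, we also have $J\ge6-4q+n\alpha(h^2-h)\ge2-\frac5{18}>0$.

*(iii) $\alpha\le0$.* Here $\beta\ge1$, $h\le1$, $0<n\le1$ and $C<1$. Using $\beta p<1$,

$$
H>|\alpha|h(1+p)\big(1-\tfrac23h\big)\ge\tfrac13|\alpha|h .
$$

By (22), $|aw|\le|\alpha|h/3$, so $\kappa\le\frac29|\alpha|h<H$. Also $J\ge6-2h-|\alpha|h^2\ge3$.

This proves $\partial_y\mathcal F<0$.

**Step 4: the luminosity.** Since $\chi$ does not decrease with $y$, it suffices to treat $U=E$. Put $\eta=D\ln E$. From (13) and (22),

$$
H_E=H+\frac\eta2(q-\sigma)\Big(1-\frac{ph}{3+h}\Big)+\frac{ph\,J}{2(3+h)},
$$

$$
\eta=\frac\gamma2+\frac{h(1+1/\beta-\gamma)}{3+h}=\frac{h\,[\,1+\beta+n\alpha(1-h/3)\,]}{\beta(3+h)} .
$$

If $\eta\ge0$, then $H_E\ge H>0$.

If $\eta<0$, the second expression forces $\alpha>0$, and then $h>9/2$ because $n\alpha<2$. Hence $\beta=\sigma/h<2/9$, and (23) gives $q/\sigma<3/2$. The first expression gives $\eta>-\gamma/2$. Therefore

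$$
H_E\ge H-\tfrac14\gamma(q-\sigma)=3(1-\beta p)-\alpha h(1+p)+\gamma\sigma\Big(p+\frac54-\frac{3q}{4\sigma}\Big)\ge H_*>0 .
$$

**Step 5: the spin.** Repeat Step 2 with $U=\chi^2$ and with $\ell\,\partial_a$ in place of $D$. Put $\nu=1-\alpha z/r\in(\frac34,\frac54)$. Then

$$
\ell\,\partial_a\ln C=\gamma_a\equiv\frac{2\nu h}{3\beta},\qquad \ell\,\partial_a\sigma=-2h-\gamma_a\sigma,\qquad \ell\,\partial_ah=-h\Big(\frac1\beta+\gamma_a\Big).
$$

The source term in the equation for $\partial_a(\chi^2Q)$ is a positive multiple of

$$
h\Big[1+\frac{\nu(2\sigma-q)}{3\beta}\Big]+p\,(h+\gamma_a\sigma)+\frac{2aw\,z\,(q-\sigma)}{r\chi}.
$$

For $\alpha\ge2/3$ this is positive because $2\sigma>q$. For $0\le\alpha<2/3$ it is positive because $\nu q<3\beta$. For $\alpha<0$ the first term exceeds $7h/12$ and the last is at least $-h/6$. Hence $\partial_a\mathcal F>0$.

**Step 6: nesting of the bands.** Let $y_1<y_2$ give black holes with the same $a$, and let $r$ lie in the band for $y_2$. As $y$ falls, $r_e$ decreases while $r_q$ and $\Delta(r)$ increase. By (8), $r\in\mathcal J$ for all $y\in[y_1,y_2]$. At any zero of $S$ we have $DS=r^2CJ>0$, so $\partial_yS<0$ there. Since $S>0$ at $y_2$, it has no zero in $[y_1,y_2]$.

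At fixed $y$, for $r_e<r<r_q$ and $|a|\le a_e$, we have $b>0$ and $\partial_aS=2q\ell\nu+6b>0$. Since $S>0$ implies $\Delta>0$, (8) shows that a radius stays in the band as $a$ increases.

The derivative inequalities can therefore be integrated between any two of the black holes being compared. ∎

### C. Radiative efficiency

By (12) and (13), $(E-wI/\sqrt C)'=-w'EI/C$. Integrating (19) over the band gives

$$
\epsilon\equiv\frac{\mathcal L}{\dot M_0}=\frac1\chi\Big[E-\frac{wI}{\sqrt C}\Big]_{r_{\rm isco}}^{r_{\rm osco}}<E_{\rm osco}-E_{\rm isco}\qquad(y>0). \tag{27}
$$

Result 3 shows that $\epsilon$ strictly decreases with $y$ at fixed spin. A bound for unknown spin needs a separate argument, because $a_e>1$ when $y>0$.

**Result 4.** *For $y>0$ and every spin,*

$$
\epsilon<\epsilon_K\big[1-(10y)^{1/3}\big],\qquad \epsilon_K=1-\frac1{\sqrt3}. \tag{28}
$$

*Equivalently, a disk of efficiency $\epsilon$ requires*

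$$
c_o>\frac{5\,G_NM^2}{12\pi\,(1-\epsilon/\epsilon_K)^3}. \tag{29}
$$

*Proof.* At either edge of the band, $K=X^2=r^2q/3$ and $\mathcal R$ has a triple zero. Setting $(\mathcal R/r)''=0$ in (10) gives

$$
E^2=k-y^{1/3}\varphi(z),\qquad \varphi=\frac{2+11z-4z^2}{3z^{1/3}},\qquad \varphi_z=-\frac{2(1-z)(1-10z)}{9z^{4/3}}.
$$

Since $z_e<z_{\rm isco}<\frac1{10}<z_{\rm osco}<\frac14$, (27) yields

$$
\epsilon<\sqrt{k-y^{1/3}\varphi(1/10)}-\sqrt{k-y^{1/3}\varphi(z_e)} .
$$

The right side decreases with $k$, and $k\ge1-a_e^2y=(1+2z_e)/r_e$. Put $j=(10z_e)^{1/3}\in(0,1)$. Then $\epsilon<(A_1-A_2)/\sqrt{r_e}$, where $A_1,A_2>0$ are given by

$$
A_1^2=1-\tfrac{51}{50}j+\tfrac15j^3,\qquad A_2^2=\tfrac13(1-z_e)(1-4z_e).
$$

Expanding,

$$
A_1^2-A_2^2=\frac{(1-j)^2(100+47j-6j^2-4j^3-2j^4)}{150}\le\frac{(1-j)(2-j-j^2)}3 .
$$

On the other hand, $A_2\ge(1-\frac25j^3)/\sqrt3$ and $\epsilon_K^2+2\epsilon_K/\sqrt3=2/3$. These give

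$$
\big[A_2+\epsilon_K(1-j)\big]^2-A_2^2\ge(1-j)\Big(\frac23-\frac j5-\frac{j^3}5\Big)\ge\frac{(1-j)(2-j-j^2)}3 .
$$

Hence $A_1-A_2\le\epsilon_K(1-j)$. Since $r_e\ge1$ and $j=(10y)^{1/3}r_e$, (28) follows. ∎

The prefactor $\epsilon_K$ cannot be lowered. It is the extremal Kerr efficiency, which is approached by taking $y\to0$ and then $a\to1$.

## V. Discussion

Table I lists the lower bounds on a positive loop factor that follow from (16) and (17). By Result 1, each is necessary and sufficient for the existence of a bound orbit of any shape.

| Spin $a$ | Lower bound on $c_o/G_NM^2$ |
|---|---|
| $0$ | $55.95$ |
| $0.5$ | $19.3$ |
| $0.9$ | $3.16$ |
| $0.99$ | $1.09$ |
| $1$ | $0.912$ |
| unrestricted | $0.2722$ |

*Table I. Sharp bounds on the loop factor from bound motion.*

The static entry agrees with [7,8]. At $a=0.99$ the bound corresponds to $4\Lambda\simeq0.145$, the value found numerically in [11] for stable equatorial circular orbits. It is at least three times stronger than the values $0.284$ and $0.358$ quoted in [7] for circular orbits at that spin. Result 1 also shows that every bound orbit has pericenter $r_p<r_q$. A single observed orbit therefore gives $c_o>G_NM^2\,(r_p/G_NM)^3/6\pi$, with no knowledge of the spin or the inclination.

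Result 3 proves the cooling reported in [7] for positive $c_o$ and extends it to all non-extremal spins and all radii. For $|a|<1$, the SG disk is everywhere cooler and fainter than the Kerr disk with the same parameters. At known mass, spin and accretion rate, the flux at one radius determines $c_o>0$ uniquely, and so does the total luminosity. The cooling persists for normalizations of time that replace $\chi^2$ in (19) by $\chi$ or $1$.

For negative $c_o$ the heating reported in [7] is only partly correct. The band now extends to infinity. If $a=0$, (25) gives $H=3(1-p)>0$ for either sign of $y$, so the static disk is hotter than in GR at every radius. If $0<a<1$, however, then $I/\ell\to1$ and $C\to(1+a\sqrt{-y})^2$ as $r\to\infty$. Equation (19) then gives

$$
\lim_{r\to\infty}\frac{\mathcal F}{\mathcal F_{\rm Kerr}}=\big(1-a\sqrt{-y}\big)^2<1 .
$$

Every such prograde disk is cooler than its Kerr counterpart far enough out. The restriction $y\ge0$ in Result 3 therefore cannot be dropped. We obtain no new bound on negative $c_o$.

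These statements concern geodesic motion and the emitted flux of a test disk. Photon capture, returning radiation and propagation to an observer are not included. The bounds constrain only the combination $\Lambda$. If $\Lambda$ is identified with the observed cosmological constant, they are satisfied by a very wide margin.

## VI. Conclusion

In Sec. III we showed that prograde equatorial circular orbits are the last bound orbits to disappear as $c_o>0$ decreases. This gives the sharp criterion for bound motion at every spin and the optimal universal bound (17).

In Sec. IV we integrated the Novikov–Thorne flux exactly. We proved that it is strictly monotonic in a positive loop factor and in the spin, and we derived the spin-independent efficiency bound (28). The proofs use only the metric (1), so they apply equally to GR with a cosmological constant and to the Kerr–de Sitter solutions of any $f(R)$ theory.
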